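# A short proof that Chern–Kähler-like metrics with quasi-positive holomorphic sectional curvature are Kähler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Ren proved that a compact connected Chern–Kähler-like manifold with strongly quasi-positive holomorphic sectional curvature is Kähler. We give a short, self-contained proof. One weighted integration by parts shows that such a manifold has no nonzero holomorphic covariant tensors. In particular all products of torsion operators are traceless, and linear algebra together with the Bianchi identity finishes the proof.

## 1. Introduction

Let $(M,h)$ be a compact connected Hermitian manifold of complex dimension $n$. Let $\nabla$ be its Chern connection, with torsion $T$ and curvature $R$. Write
$$R_{i\bar jk\bar l}=h(R(e_i,\bar e_j)e_k,e_l),\qquad H(v)=R(v,\bar v,v,\bar v)/|v|^4 .$$
The metric is *Chern–Kähler-like* (CKL) if $R_{i\bar jk\bar l}=R_{k\bar ji\bar l}$. The holomorphic sectional curvature $H$ is *strongly quasi-positive* if $H\ge0$ everywhere and, at some point, $H>0$ in all directions.

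**Theorem 1** (Lin–Ren [LR, Theorem 1]). *If $h$ is CKL and $H$ is strongly quasi-positive, then $T=0$. Hence $h$ is Kähler.*

We deduce it from the following statement, where $\Omega$ is the holomorphic cotangent bundle.

**Theorem 2.** *Let $h$ be CKL with $H\ge0$, and let $S\in H^0(M,\Omega^{\otimes r})$ with $r\ge1$. Then $\nabla S=0$. If $H$ is strongly quasi-positive, then $S=0$.*

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [LR]. It has five stages.

1. The Jacobi identity for $T$ is proved by computing a $\partial\bar\partial$-exact top-degree form.
2. A $\partial\bar\partial$-identity for holomorphic forms is derived by Lefschetz decomposition.
3. Holomorphic tensors that are pointwise powers of decomposable forms are shown to vanish. This requires extracting a root on a branched cover, which is built by normalization and resolution of singularities.
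4. The torsion Lie algebra is shown to be solvable and then nilpotent. This uses two constructions of tensors of that special form, together with the theorems of Cartan, Lie and Engel.
5. A Bianchi identity is applied to a central commutator.

The vanishing in Theorem 2 was known in two cases. P. Li [Li] proved it for CKL metrics with $H>0$ *everywhere*, following Yang's work [Y] on Kähler metrics. For *Kähler* metrics with strongly quasi-positive $H$, it follows from the rational connectedness theorem of Zhang and Zhang [ZZ]. See also Matsumura's structure theorem [M] for Kähler metrics with $H\ge 0$. Neither case suffices for Theorem 1.

### What is new

The new ingredient is Theorem 2 for CKL metrics, with a direct proof on $M$ itself. We contract the Bochner formula with $\beta+2\varepsilon I$, where $\beta\ge0$ is quadratic in $S$, and integrate against the weight $e^{t|S|^2}$ with $\varepsilon$ proportional to $1/t$. Completing a square shows that the curvature error is only $O(\varepsilon^2)$, which is small enough to force $|S|$ to be constant.

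Because Theorem 2 applies to arbitrary covariant tensors, it replaces stages 1–4, apart from one use of Engel's theorem. We need no covers, resolutions, solvability or weights, and we do not need to know that $T$ is a Lie bracket.

Some ideas are borrowed. Taking traces of torsion operators, and the final step 5, come from [LR]. Contracting the Bochner formula with $\beta$ is done for differential forms in [ZZ].

Besides the divergence theorem and the Bianchi identities, the proof uses two textbook results.

* **Rellich's theorem.** On a compact manifold, a bounded sequence in $W^{1,2}$ has a subsequence converging in $L^2$ and almost everywhere to an element of $W^{1,2}$.
* **Engel's theorem.** A Lie algebra of nilpotent endomorphisms of a finite-dimensional vector space is strictly upper triangular in some basis.

## 2. Standard facts about CKL metrics

From now on $h$ is CKL. Repeated indices are summed, and integrals are taken against the volume form of $h$.

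The CKL identity and its conjugate give $R_{i\bar jk\bar l}=R_{i\bar lk\bar j}=R_{k\bar li\bar j}$. Therefore
$$Q(a,b)=R_{i\bar jk\bar l}\,a^{i\bar j}b^{k\bar l}$$
is a real *symmetric* bilinear form on Hermitian tensors.

The next lemma is known: see [YZ1] for (a) and (b), [LR] for (c), and [YZ2] for (d), which is Berger's averaging argument. We include the proofs.

**Lemma 3.**

(a) *$T$ is a holomorphic section of $\Lambda^2\Omega\otimes T^{1,0}M$.*

(b) *$\int_M\nabla_iY^i=0$ for every smooth $(1,0)$ vector field $Y$.*

(c) *For $(1,0)$ vectors $u,v,w,z$,*
$$R(T(u,v),\bar z)w+R(T(v,w),\bar z)u+R(T(w,u),\bar z)v=0.$$

(d) *Let $a\ne0$ be a positive semidefinite Hermitian tensor at $x$. If $H\ge0$ at $x$, then $Q(a,a)\ge0$. If $H>0$ at $x$, then $Q(a,a)>0$.*

*Proof.* In holomorphic coordinates, $\nabla_i\partial_k=\Gamma^p_{ik}\partial_p$ with $\Gamma^p_{ik}=h^{p\bar l}\partial_ih_{k\bar l}$, and the mixed Christoffel symbols vanish. Also
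$$T^p_{ik}=\Gamma^p_{ik}-\Gamma^p_{ki},\qquad R_{i\bar jk\bar l}=-h_{p\bar l}\,\partial_{\bar j}\Gamma^p_{ik}.$$

(a) By these formulas, the CKL identity says exactly that $\partial_{\bar j}T^p_{ik}=0$.

(b) Put $\eta_i=T^p_{ip}$. Since $\partial_i\log\det h=\Gamma^p_{ip}$, the divergence of $Y$ with respect to the volume form is
$$\partial_iY^i+\Gamma^p_{ip}Y^i=\nabla_iY^i+\eta_iY^i ,$$
and its integral is zero. First take $Y^i=h^{i\bar j}\overline{\eta_j}$. The form $\eta$ is holomorphic by (a), so $\nabla_iY^i=0$, and thus $\int_M|\eta|^2=0$. Hence $\eta=0$, which gives (b) for every $Y$.

(c) The curvature has type $(1,1)$ and the torsion has no $(1,1)$ part. So the second Bianchi identity [KN, Ch. III, Theorem 5.3] for $u,v,\bar z$ reads
$$R(T(u,v),\bar z)w=(\nabla_vR)(u,\bar z)w-(\nabla_uR)(v,\bar z)w .$$
By the CKL identity, $F(u,v,w)=(\nabla_uR)(v,\bar z)w$ is symmetric in $v,w$. The right side is therefore $F(v,w,u)-F(u,v,w)$, whose cyclic sum is zero.

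(d) Let $\xi$ be a centered, circularly symmetric complex Gaussian vector with covariance $a$. Then $\mathbb E[\xi^i\bar\xi^j\xi^k\bar\xi^l]=a^{i\bar j}a^{k\bar l}+a^{i\bar l}a^{k\bar j}$, so $2Q(a,a)=\mathbb E\,R(\xi,\bar\xi,\xi,\bar\xi)$. Both claims follow, since $\xi\neq0$ almost surely. ∎

## 3. Proof of Theorem 2

We use the following criterion for a function to be constant.

**Lemma 4.** *Let $f$ be a smooth real function on $M$. Suppose there is a constant $C$ such that*
$$t^2\int_M|\partial f|^2e^{tf}\le C\int_Me^{tf}\qquad\text{for all }t>0.$$
*Then $f$ is constant.*

*Proof.* We may assume $\max f=0$. Put $Z=\{f=0\}$ and $u_m=e^{mf}/\|e^{mf}\|_{L^2}$ for $m=1,2,\dots$. The hypothesis with $t=2m$ says that $(u_m)$ is bounded in $W^{1,2}$. By Rellich's theorem, a subsequence converges almost everywhere to some $u\in W^{1,2}$ with $\|u\|_{L^2}=1$.

If $f(x)=-2\delta<0$, then
$$u_m(x)\le e^{-m\delta}\operatorname{vol}\{f>-\delta\}^{-1/2}\longrightarrow0 .$$
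On $Z$, each $u_m$ is constant. Hence $u=c\,\mathbf 1_Z$ almost everywhere, for some $c>0$.

Differentiating $u^2=cu$ by the product rule for bounded Sobolev functions gives $(2u-c)\,du=0$. Since $2u-c=\pm c$, we get $du=0$. As $M$ is connected, $u$ is almost everywhere equal to a nonzero constant. So the open set $M\setminus Z$ has measure zero and is empty. ∎

*Proof of Theorem 2.* We write components in a unitary frame. Let $I^{i\bar j}=\delta_{ij}$, and let $s=Q(I,I)$ be the scalar curvature. Put $f=|S|^2$.

Let $A$ run over the $N=rn^{r-1}$ ways of choosing one slot of $S$ and filling the other slots with frame vectors. Write $S_{A,i}$ for the component obtained by putting $e_i$ in the chosen slot. Define
$$X_A=\sum_i\overline{S_{A,i}}\,e_i,\qquad \beta^{i\bar j}=\sum_A\overline{S_{A,i}}\,S_{A,j}=\sum_AX_A^i\,\overline{X_A^j}.$$
The tensor $\beta$ is positive semidefinite. It is globally defined and smooth, being a sum of contractions of $\bar S\otimes S$, and its trace is $rf$.

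**Step 1: the divergence of $\beta$.** Since $S$ is holomorphic, $\nabla_i\bar S=0$. Hence
$$V^{\bar j}:=\nabla_i\beta^{i\bar j}=\sum_{A,i}\overline{S_{A,i}}\,(\nabla_iS)_{A,j}=\sum_A(\nabla_{X_A}S)_{A,j}.$$
By Cauchy–Schwarz,
$$|V|^2\le N\sum_A|\nabla_{X_A}S|^2. \tag{1}$$

**Step 2: the Bochner formula.** Again because $S$ is holomorphic,
$$f_{i\bar j}=\langle\nabla_iS,\nabla_jS\rangle-\langle R(e_i,\bar e_j)S,S\rangle=\langle\nabla_iS,\nabla_jS\rangle+R_{i\bar jk\bar l}\,\beta^{k\bar l}.$$
Contract this with $\gamma=\beta+2\varepsilon I$, where $\varepsilon\ge0$ is a constant. Since $Q$ is symmetric, we can complete the square in $Q(\gamma,\beta)$ and obtain
$$\gamma^{i\bar j}f_{i\bar j}=\sum_A|\nabla_{X_A}S|^2+2\varepsilon|\nabla S|^2+Q(\beta+\varepsilon I,\beta+\varepsilon I)-\varepsilon^2s. \tag{2}$$
The term involving $Q$ is nonnegative by Lemma 3(d). With (1), this gives
$$\gamma^{i\bar j}f_{i\bar j}\ge |V|^2/N-\varepsilon^2s. \tag{3}$$

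**Step 3: integration by parts.** Given $t>0$, take $\varepsilon=N/t$ and $Y^i=e^{tf}\gamma^{i\bar j}f_{\bar j}$. Then $t\gamma\ge2NI$ and $\nabla_i\gamma^{i\bar j}=V^{\bar j}$. Using (3), we get
$$\begin{aligned}
e^{-tf}\operatorname{Re}\nabla_iY^i
&=t\,\gamma^{i\bar j}f_if_{\bar j}+\operatorname{Re}\bigl(V^{\bar j}f_{\bar j}\bigr)+\gamma^{i\bar j}f_{i\bar j}\\
&\ge2N|\partial f|^2-|V|\,|\partial f|+|V|^2/N-N^2s/t^2\\
&\ge N|\partial f|^2-N^2s/t^2 .
\end{aligned}$$
The last line uses $|V|\,|\partial f|\le |V|^2/N+N|\partial f|^2$. Multiply by $e^{tf}$ and integrate. By Lemma 3(b),
$$t^2\int_M|\partial f|^2e^{tf}\le N\,\bigl(\max_Ms\bigr)\int_Me^{tf}.$$
By Lemma 4, $f$ is constant.

**Step 4: conclusion.** The left side of (2) is now zero for every $\varepsilon\ge0$. For $\varepsilon>0$ this gives $2|\nabla S|^2\le\varepsilon s$, and letting $\varepsilon\to0$ gives $\nabla S=0$. For $\varepsilon=0$ it gives $Q(\beta,\beta)=0$.

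If $H>0$ at a point $x$, then $\beta(x)=0$ by Lemma 3(d). So the constant $f=\operatorname{tr}\beta/r$ is zero, and $S=0$. ∎

## 4. Proof of Theorem 1

For $u\in T^{1,0}_xM$, let $L_u=T(u,\cdot)\in\operatorname{End}(T^{1,0}_xM)$. By Lemma 3(a), for each $r\ge1$,
$$(u_1,\dots,u_r)\longmapsto\operatorname{tr}(L_{u_1}\cdots L_{u_r})$$
is a holomorphic section of $\Omega^{\otimes r}$. By Theorem 2 it is zero.

Fix $x$, and let $\mathfrak a\subset\operatorname{End}(T^{1,0}_xM)$ be the span of all products $L_{u_1}\cdots L_{u_r}$ with $r\ge1$. This space is closed under multiplication and consists of traceless endomorphisms. So each $a\in\mathfrak a$ satisfies $\operatorname{tr}a^m=0$ for all $m\ge1$, and is therefore nilpotent. By Engel's theorem, applied to $\mathfrak a$ with the commutator bracket, $\mathfrak a$ is strictly upper triangular in some basis. In particular, every product of $n$ operators $L_u$ is zero.

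Suppose $T_x\ne0$. Choose a nonzero vector $w=L_{u_1}\cdots L_{u_r}y$ with $r\ge1$ as large as possible. Then $w=T(u,v)$ for some $u,v$, and $T(\cdot,w)=0$ by maximality of $r$. Lemma 3(c) with $z=w$ reduces to
$$R(w,\bar w)w=0,$$
so $H(w)=0$.

Hence $T$ vanishes on the nonempty open set of points where $H>0$ in all directions. Since $T$ is holomorphic and $M$ is connected, $T\equiv0$. This says that $\partial_ih_{k\bar l}=\partial_kh_{i\bar l}$, so $h$ is Kähler. ∎

## 5. Two complements

Neither of the following is used above.

**Projectivity.** Under the hypotheses of Theorem 1, $M$ is Kähler, and $H^{2,0}(M)=0$ by Theorem 2. So $M$ is projective by Kodaira's theorem. As in [LR], it is also rationally connected, because by [ZZ] every compact Kähler manifold with strongly quasi-positive $H$ is rationally connected.

**The Jacobi identity.** Lin and Ren also prove that $T$ satisfies the Jacobi identity on every compact CKL manifold, with no assumption on the sign of $H$. This follows quickly from Lemma 3. The Jacobiator
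$$\mathcal J(u,v,w)=T(T(u,v),w)+T(T(v,w),u)+T(T(w,u),v)$$
is alternating and holomorphic. Since $R$ has no $(2,0)$ part, the first Bianchi identity gives
$$\mathcal J^p_{ijk}=-\bigl(\nabla_iT^p_{jk}+\nabla_jT^p_{ki}+\nabla_kT^p_{ij}\bigr).$$
In a unitary frame, therefore,
$$|\mathcal J|^2=-3\,(\nabla_iT^p_{jk})\,\overline{\mathcal J^p_{ijk}}=-3\,\nabla_i\bigl(T^p_{jk}\,\overline{\mathcal J^p_{ijk}}\bigr).$$
By Lemma 3(b) the integral of this is zero, so $\mathcal J=0$.
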